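\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cC}{\mathcal C}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\title{Solid absolute integral closures and excellence in prime characteristic}
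\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The absolute integral closure $R^+$ of a domain $R$ is solid if there is a
nonzero $R$-linear map $R^+\to R$. Datta and Murayama asked whether this can
happen for a non-excellent noetherian domain of prime characteristic. We show
that it can. In every prime characteristic and every dimension at least three,
there is a non-excellent regular local ring $R$ that is a direct summand of
$R^+$ and for which $R^{1/p}$ is free. The bound on the dimension is optimal.
We also identify the condition that takes the place of excellence: a countable
regular local ring is a direct summand of its absolute integral closure if and
only if its formal fibers are geometrically $F$-pure. The formal fibers of every
Frobenius split noetherian local ring have this property, and so all such rings
are Nagata.
\end{abstract}

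\maketitle

\section{Introduction}

An algebra $S$ over a domain $R$ is \emph{solid} if there is a nonzero
$R$-linear map $S\to R$ \cite{Hoc94}. Let $R^+$ be the integral closure of $R$ in
an algebraic closure of its fraction field. When $R$ is regular of prime
characteristic $p$, it is a direct summand of each finite subalgebra of $R^+$
\cite{Hoc73}. Producing even one nonzero linear form on the whole of $R^+$ is a
different problem, and it is tied to the finiteness properties of $R$.

There is good evidence that solidity of $R^+$ should force $R$ to be excellent.
If $R^+$ is solid, so is $R^{1/p}$. Datta and Smith proved that a noetherian
domain with solid $R^{1/p}$ is excellent provided that its fraction field $K$
satisfies $[K:K^p]<\infty$ \cite{DS18}. Datta and Murayama proved the same for
all Dedekind domains, and showed that solidity of $R^+$ is closely related to the
Japanese property \cite{DMS20}. They asked whether there is any non-excellent
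noetherian domain of prime characteristic whose absolute integral closure is
solid \cite[Question 8.10]{DMS20}. Our main result answers this question, and
finds the least dimension of a local example and of a regular local example.

\begin{theorem}{\normalfont (see Theorem \ref{thm:examples} and Corollary
\ref{cor:low-dim})}\label{thm:intro-main}
Let $p$ be a prime number.
\begin{enumerate}
\item For every $d\geq 3$ there is a non-excellent regular local ring $R$ of
characteristic $p$ and dimension $d$ such that $R\to R^+$ splits and $R^{1/p}$ is
a free $R$-module.
\item There is a non-excellent, Frobenius split, normal noetherian local domain
$A$ of characteristic $p$ and dimension $2$ such that $A^+$ is solid.
\item A noetherian local domain of characteristic $p$ and dimension at most $1$
with solid absolute integral closure is excellent. A Frobenius split regular
local ring of dimension at most $2$ is excellent.
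\end{enumerate}
\end{theorem}

\noindent The rings are explicit. For $d=3$, let
$k=\mathbf F_p(a_1,b_1,a_2,b_2,\dots)$ be purely transcendental and take
\[
R=k(x,y,z,f)\cap k[[x,y,z]],\qquad
f=\Big(y-\sum_{j\geq1}a_jx^j\Big)\Big(z-\sum_{j\geq1}b_jx^j\Big).
\]
The ring in (2) is $R/fR$. As far as we know, these are also the first
non-excellent noetherian local rings shown to be Frobenius split (cf.\
\cite[\S3.4]{DT23}). Kunz proved that a noetherian ring with finite Frobenius is
excellent \cite{Kun76}; by (1), one cannot replace `finite' by `free'.

Although splitting does not give excellence, it does restrict all formal fibers.
We call a noetherian algebra $C$ over a field $\kappa$ \emph{geometrically
$F$-pure} if its relative Frobenius $C\otimes_\kappa F_*\kappa\to F_*C$ is pure.

\begin{theorem}{\normalfont (see Theorems \ref{thm:nagata} and
\ref{thm:regular})}\label{thm:intro-fibers}
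Let $R$ be a noetherian local ring of prime characteristic.
\begin{enumerate}
\item If $R$ is Frobenius split, then its formal fibers are geometrically
$F$-pure. In particular, $R$ is a Nagata ring.
\item If $R$ is regular and countable, then the following are equivalent:
\begin{enumerate}
\item[(i)] $R\to R^+$ splits.
\item[(ii)] $R$ is Frobenius split.
\item[(iii)] The formal fibers of $R$ are geometrically $F$-pure.
\item[(iv)] $R^{1/p}$ is a free $R$-module.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent Countability cannot be dropped from (2), because some excellent
discrete valuation rings are not Frobenius split \cite{DM23}. The conclusion of
(1) is sharp even for regular rings. Their formal fibers are locally complete
intersections, and we realize every $F$-pure complete intersection singularity at
a rational point of a variety over a countable perfect field, up to a field
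extension and completion, in a formal fiber of a regular local ring $R$ for
which $R\to R^+$ splits (Proposition \ref{prop:realization}).

The linear forms on $R^+$ come from the next result.

\begin{theorem}{\normalfont (see Theorem \ref{thm:solid})}\label{thm:intro-solid}
Let $R$ be a countable Frobenius split noetherian local domain. Then $R^+$ is
solid. More precisely, every element of the smallest nonzero uniformly
$F$-compatible ideal of $R$ is the value at $1$ of an $R$-linear map $R^+\to R$.
\end{theorem}

Let us describe the proof. A linear form on a finite subalgebra $S\subseteq R^+$
need not extend to larger subalgebras, so we must single out forms that can be
extended indefinitely. We use two facts that Datta and Tucker combine in
\cite{DT23}: images of restriction maps between duals of algebras are stable
under $p^{-e}$-linear maps, and a Frobenius split local ring has only finitely
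many ideals with this stability, \emph{whether or not it is excellent}. From the
second fact we deduce that $\Hom_R(S,R)$ has a smallest nonzero stable submodule
when $S$ is generically \'etale. By the first, each element of that submodule
extends to an element of the corresponding submodule for any larger $S$. These
submodules are substitutes for the parameter test modules of \cite{BST15}, and
their construction uses the discriminant argument of Hochster and Huneke
\cite[\S6]{HH90}.

Two further ingredients come from earlier work. The shape of our examples is that
of Nagata's analytically reducible normal ring \cite{Nag58} and Rotthaus's
non-excellent regular Nagata ring \cite{Rot77}, and our proof that they are
noetherian is the flatness method of Heinzer, Rotthaus and Wiegand \cite{HRW21}.
What is new is that these rings have splittings once the coefficients of the
power series are chosen to be a $p$-basis of the residue field. Secondly, the use
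of the Mittag-Leffler condition of Raynaud and Gruson \cite{RG71} to compare the
Frobenius of a regular local ring with that of its completion is due to Datta,
Epstein and Tucker \cite{DET23}; see also \cite{HJ21}.

\smallskip
\noindent\emph{Structure of the paper:} Section \ref{sec:prelim} collects facts
on formal fibers, the relative Frobenius and Mittag-Leffler modules. In Section
\ref{sec:solid} we build linear forms on $R^+$. In Section \ref{sec:fibers} we
study the formal fibers of Frobenius split rings, and then construct the
examples.

\smallskip
\noindent\emph{Conventions:} Rings are commutative of prime characteristic $p$,
and $q$ stands for $p^e$. We write $F_*R$ for $R$ viewed as a module over itself
through Frobenius, and identify it with $R^{1/p}$ when $R$ is a domain. The ring
$R$ is \emph{Frobenius split} (resp.\ \emph{$F$-pure}) if $R\to F_*R$ is split
(resp.\ pure, that is, universally injective) as a map of $R$-modules. The ideal
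generated by the $q$-th powers of the elements of an ideal $I$ is $I^{[q]}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal fibers}
The \emph{formal fiber} of a noetherian local ring $R$ over a prime $P$ is the
$\kappa(P)$-algebra $\widehat R\otimes_R\kappa(P)$. It is also the formal fiber
of $R/P$ over the zero ideal. We need the following standard results.

\begin{proposition}\label{prop:standard}
Let $R$ be a noetherian local ring.
\begin{enumerate}
\item $R$ is Nagata if and only if its formal fibers are geometrically reduced
\cite[7.6.4, 7.7.2]{EGA}.
\item $R$ is excellent if and only if it is universally catenary and its formal
fibers are geometrically regular \cite[7.8.3]{EGA}.
\end{enumerate}
\end{proposition}

\subsection{The relative Frobenius}
The \emph{relative Frobenius} of a ring map $A\to B$ is
\[
\rho_{B/A}\colon B\otimes_AF_*A\to F_*B,\qquad b\otimes F_*a\mapsto F_*(b^pa).
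\]
It is a ring map, and it commutes with localization. When we say that it is pure,
we mean as a map of $B$-modules. The following condition is modeled on
Hashimoto's $F$-pure homomorphisms \cite{Has10}.

\begin{definition}
A noetherian algebra $C$ over a field $\kappa$ is \emph{geometrically $F$-pure}
if $\rho_{C/\kappa}$ is pure.
\end{definition}

\begin{lemma}\label{lem:geom}
Let $C$ be a geometrically $F$-pure $\kappa$-algebra.
\begin{enumerate}
\item $C$ is geometrically reduced over $\kappa$.
\item If $\dim C=0$, or if $C$ is regular of dimension $1$, then $C$ is
geometrically regular over $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Frobenius of $C$ is the composite of the injections
$C\to C\otimes_\kappa\kappa^{1/p}\to F_*C$. So $C$ is reduced, and hence so is
the subring $C\otimes_\kappa\kappa^{1/p}$ of $F_*C$. This implies geometric
reducedness \cite[Tag 030V]{Stacks}.

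(2) By (1) and localization, we may assume that $C$ is a field or a discrete
valuation ring. It is enough to show that $D=C\otimes_\kappa\ell$ is regular for
each finite extension $\ell$ of $\kappa$ inside $\kappa^{1/p}$
\cite[Tag 07E5]{Stacks}. The ring $D$ is finite over $C$ and is a $C$-pure subring
of the normal domain $C^{1/p}$. Let $v\in\Frac(D)$ be integral over $D$. Then
$v\in C^{1/p}$, and $cv\in D$ for some nonzero $c\in C$. Purity gives
$cC^{1/p}\cap D=cD$, so $v\in D$. Thus $D$ is normal of dimension at most $1$.
\end{proof}

\begin{lemma}\label{lem:fiberwise}
Let $u\colon M\to N$ be a map of flat modules over a noetherian ring $B$. Suppose
that, for every prime $Q$ of $B$, at least one of $u\otimes_BB/Q$ and
$u\otimes_B\kappa(Q)$ is injective. Then $u$ is pure.
\end{lemma}

\begin{proof}
Since $M/QM$ is torsion-free over $B/Q$, the map $u\otimes B/Q$ is injective in
either case. A finitely generated module $X$ has a finite filtration with
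quotients of the form $B/Q$. By flatness of $M$ and $N$ and induction on the
length of the filtration, $u\otimes X$ is injective.
\end{proof}

\subsection{Mittag-Leffler modules}
We use only the following properties of Mittag-Leffler modules.

\begin{proposition}[{\cite[Seconde partie, \S2]{RG71}}]\label{prop:ML}
Let $M$ be a module over a ring $R$.
\begin{enumerate}
\item If $M$ is flat, then it is Mittag-Leffler if and only if, for every $r$ and
every $v\in R^r\otimes_RM$, there is a smallest submodule $G\subseteq R^r$ with
$v\in G\otimes_RM$.
\item A pure submodule of a Mittag-Leffler module is Mittag-Leffler.
\item If $R\to T$ is faithfully flat and $T\otimes_RM$ is Mittag-Leffler over
$T$, then $M$ is Mittag-Leffler.
\item A countably generated flat Mittag-Leffler module is projective.
\end{enumerate}
\end{proposition}

Recall that $F_*R$ is flat when $R$ is regular \cite{Kun69}. The next lemma is
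known (see \cite{HJ21,DET23}); its proof is short.

\begin{lemma}\label{lem:complete-ML}
If $T$ is a complete regular local ring, then $F_*T$ is Mittag-Leffler.
\end{lemma}

\begin{proof}
Write $T=k[[z_1,\dots,z_d]]$ and fix a basis of $k$ over $k^p$. Let $\mu$ run
through the products of a basis element with a monomial in the $z_i$ whose
exponents are less than $p$. Each $v\in T$ is uniquely a convergent sum
$\sum_\mu\lambda_\mu(v)^p\mu$, and the maps $\lambda_\mu\colon F_*T\to T$ are
$T$-linear. Apply them coordinatewise on $T^r$. For a submodule $G\subseteq T^r$
we have $G\otimes_TF_*T=F_*G^{[p]}$, where $G^{[p]}\subseteq T^r$ is generated by
the coordinatewise $p$-th powers of elements of $G$. Submodules of $T^r$ are
closed, so $v\in G^{[p]}$ if and only if $\lambda_\mu(v)\in G$ for all $\mu$. The
$\lambda_\mu(v)$ therefore generate the smallest such $G$.
\end{proof}

\section{Compatible submodules and solidity}\label{sec:solid}

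In this section $R$ is a Frobenius split noetherian local domain with fraction
field $K$. For $e\geq0$ we put $\cC_e=\Hom_R(R^{1/q},R)$.

\subsection{Uniformly \texorpdfstring{$F$}{F}-compatible ideals}
An ideal $I\subseteq R$ is \emph{uniformly $F$-compatible} \cite{Sch10} if
$\varphi(I^{1/q})\subseteq I$ for all $e$ and all $\varphi\in\cC_e$. The
following result rests on the multiplicity bound of Huneke and Watanabe
\cite{HW15}. It assumes neither excellence nor finiteness of Frobenius.

\begin{proposition}[{\cite[Prop.\ 3.4.1]{DT23}}]\label{prop:finite}
A Frobenius split noetherian local ring has only finitely many uniformly
$F$-compatible ideals.
\end{proposition}

As $R$ is a domain, the intersection $\fc$ of its nonzero uniformly
$F$-compatible ideals is nonzero. So $\fc$ is the smallest such ideal.

\begin{lemma}\label{lem:c}
For every nonzero $d\in R$, the ideal generated by the elements
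$\varphi(d^{1/q})$, with $e\geq0$ and $\varphi\in\cC_e$, contains $\fc$.
\end{lemma}

\begin{proof}
This ideal contains $d$. It is uniformly $F$-compatible because, for $r\in R$,
$\psi\in\cC_{e'}$ and $q'=p^{e'}$, the element
$\psi\big((r\varphi(d^{1/q}))^{1/q'}\big)$ is the value at $d^{1/qq'}$ of
$\psi\circ(r\varphi)^{1/q'}\in\cC_{e+e'}$.
\end{proof}

\subsection{Compatible submodules of duals}
Let $\mathcal S$ be the set of finite $R$-subalgebras $S\subseteq R^+$ with
$\Frac(S)$ separable over $K$. For $S\in\mathcal S$, the dual $S^*=\Hom_R(S,R)$
is a finitely generated torsion-free $S$-module of rank one. A form
$\lambda\in S^*$ induces an $R^{1/q}$-linear map
$\lambda^{1/q}\colon S^{1/q}\to R^{1/q}$. For $\varphi\in\cC_e$, set
\[
\varphi\cdot\lambda\coloneqq(\varphi\circ\lambda^{1/q})|_S\in S^*.
\]
This is additive in $\lambda$, and for $s\in S$ and $\psi\in\cC_{e'}$ we have
\begin{equation}\label{eq:rules}
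s(\varphi\cdot\lambda)=\varphi\cdot(s^q\lambda),\qquad
\psi\cdot(\varphi\cdot\lambda)=(\psi\circ\varphi^{1/p^{e'}})\cdot\lambda.
\end{equation}

\begin{definition}
An $S$-submodule $N\subseteq S^*$ is \emph{compatible} if
$\varphi\cdot N\subseteq N$ for all $e$ and all $\varphi\in\cC_e$.
\end{definition}

Under $R^*=R$, the compatible submodules of $R^*$ are the uniformly
$F$-compatible ideals.

\begin{proposition}\label{prop:smallest}
Let $S\in\mathcal S$.
\begin{enumerate}
\item $S^*$ has a smallest nonzero compatible submodule $N_S$. In particular
$N_R=\fc$.
\item Every element of $N_S$ is a finite sum $\sum_i\psi_i\cdot\lambda_i$ with
$\lambda_i\in N_S$, $\psi_i\in\cC_{e_i}$ and $e_i\geq1$.
\item If $S\subseteq S'\in\mathcal S$, then every element of $N_S$ extends to an
element of $N_{S'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $L=\Frac(S)$. After scaling a primitive element, we find $\theta\in S$
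such that $L=K(\theta)$ and the minimal polynomial of $\theta$ has coefficients
in $R$. Then $S_0=R[\theta]$ is finite free over $R$, with basis the powers
$\theta^i$ for $0\leq i<[L:K]$, and its discriminant $\Delta\in R$ is nonzero.
By separability $L^{1/q}=L\otimes_KK^{1/q}$. The trace of $L^{1/q}$ over
$K^{1/q}$ maps $S_0^{1/q}$ into $R^{1/q}$, because $S_0^{1/q}$ is free over
$R^{1/q}$. So $\Tr(v\theta^i)\in R^{1/q}$ for $v\in S_0^{1/q}$, and Cramer's rule
gives $\Delta v\in R^{1/q}[\theta]$. Choose a nonzero $\delta_0\in R$ with
$\delta_0S\subseteq S_0$ and put $\delta=\delta_0\Delta$. Since
$\delta_0S^{1/q}\subseteq(\delta_0S)^{1/q}$, we obtain
\begin{equation}\label{eq:disc}
\delta S^{1/q}\subseteq R^{1/q}[\theta]\quad\text{for all }q.
\end{equation}

We claim that every nonzero compatible submodule $N$ contains $\fc\delta S^*$.
As $S^*$ has rank one, $dS^*\subseteq N$ for some nonzero $d\in R$. Let
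$\mu\in S^*$ and $\varphi\in\cC_e$. Extend $\mu$ to a $K^{1/q}$-linear map
$\widetilde\mu\colon L\otimes_KK^{1/q}\to K^{1/q}$. By \eqref{eq:disc},
$\delta\widetilde\mu$ maps $S^{1/q}$ into $R^{1/q}$. Its restriction to $S^{1/q}$
is therefore $\lambda^{1/q}$ for some $\lambda\in S^*$. For $s\in S$,
\[
\big(\varphi\cdot(d\lambda)\big)(s)=\varphi\big(d^{1/q}\delta\mu(s)\big)
=\varphi(d^{1/q})\,\delta\mu(s).
\]
Hence $\varphi(d^{1/q})\delta\mu\in N$, and Lemma \ref{lem:c} proves the claim.
It follows that the intersection of all nonzero compatible submodules is nonzero.

(2) By \eqref{eq:rules}, the sums in question form a compatible submodule of
$N_S$. We only need to see that it is nonzero. Being a nonzero $S$-submodule of
$S^*$, the module $N_S$ contains some $\lambda$ with $r\coloneqq\lambda(1)\neq0$.
If $\pi\in\cC_1$ is a Frobenius splitting, then $\pi\cdot(r^{p-1}\lambda)$ takes
the value $\pi(r)=r$ at $1$.

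(3) Restriction $(S')^*\to S^*$ is $S$-linear and commutes with the operators
$\varphi\cdot(-)$. So the image of $N_{S'}$ is compatible. It is nonzero because
some element of $N_{S'}$ does not vanish at $1$. Thus it contains $N_S$.
\end{proof}

\subsection{Linear forms on the absolute integral closure}

\begin{theorem}\label{thm:solid}
Let $R$ be a countable Frobenius split noetherian local domain, and let $\fc$ be
its smallest nonzero uniformly $F$-compatible ideal. For every $c\in\fc$ there is
an $R$-linear map $R^+\to R$ sending $1$ to $c$.
\end{theorem}

\begin{proof}
The ring $R^+$ is countable. So there is a chain
$R=S_0\subseteq S_1\subseteq\cdots$ in $\mathcal S$ whose union contains every
element of $R^+$ that is separable over $K$. Then $R^+$ is the increasing union
of the rings $S_n^{1/p^n}$. Let $M_n\subseteq\Hom_R(S_n^{1/p^n},R)$ be the group
generated by the maps
\[
(\varphi\circ\lambda^{1/p^e})\big|_{S_n^{1/p^n}},\qquad
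e\geq n,\quad\varphi\in\cC_e,\quad\lambda\in N_{S_n}.
\]
Multiplication by $c$ belongs to $M_0$, since $N_R=\fc$. It therefore suffices to
show that every element of $M_n$ extends to an element of $M_{n+1}$; the
successive extensions then define a map on $R^+$.

Consider a generator of $M_n$ as above, and let $q=p^e$. By Proposition
\ref{prop:smallest}(2), we can write $\lambda=\sum_i\psi_i\cdot\lambda_i$ with
$\lambda_i\in N_{S_n}$, $\psi_i\in\cC_{e_i}$ and $e_i\geq1$. By Proposition
\ref{prop:smallest}(3), each $\lambda_i$ extends to some
$\lambda_i'\in N_{S_{n+1}}$. Since $e+e_i\geq n+1$, the map
\[
\sum_i\Big((\varphi\circ\psi_i^{1/q})\circ(\lambda_i')^{1/p^{e+e_i}}\Big)
\Big|_{S_{n+1}^{1/p^{n+1}}}
\]
lies in $M_{n+1}$. On $S_n^{1/p^n}\subseteq S_n^{1/q}$ it equals
$\sum_i\varphi\circ(\psi_i\cdot\lambda_i)^{1/q}=\varphi\circ\lambda^{1/q}$.
\end{proof}

\section{Formal fibers of Frobenius split rings}\label{sec:fibers}

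\subsection{The Nagata property}
A Frobenius splitting induces a splitting of only a few quotients of the ring.
However, a suitable multiple of it induces a nonzero map on any given domain
quotient.

\begin{lemma}\label{lem:quotient}
Let $R$ be a noetherian ring, $\varphi\in\Hom_R(F_*R,R)$, and $P$ a prime that
does not contain the image of $\varphi$. Then $F_*(R/P)$ is solid over $R/P$.
\end{lemma}

\begin{proof}
For $a\gg0$ we have $P^a\subseteq P^{[p]}$, and so $\varphi(F_*P^a)\subseteq P$.
Let $a\geq0$ be the largest integer for which this containment fails, and choose
$r\in P^a$ with $\varphi(F_*r)\notin P$. The map
$F_*v\mapsto\varphi(F_*(rv))$ sends $F_*P$ into $P$ and does not send $F_*1$ into
$P$. It induces a nonzero map $F_*(R/P)\to R/P$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $(A,\fm)$ be a noetherian local domain with fraction field $K$. If $F_*A$ is
solid, then $C=\widehat A\otimes_AK$ is geometrically $F$-pure over $K$.
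\end{lemma}

\begin{proof}
Let $\psi\colon F_*A\to A$ be nonzero. It maps $F_*((\fm^n)^{[p]})$ into $\fm^n$,
so it extends by continuity to an $\widehat A$-linear map
$F_*\widehat A\to\widehat A$. Localizing gives a $C$-linear map
$\psi\colon F_*C\to C$ that restricts to a nonzero $K$-linear map $F_*K\to K$.

Let $W\subseteq F_*K$ be a $K$-subspace with finite basis $w_1,\dots,w_t$. As
$F_*K$ is a field, the forms $w\mapsto\psi(rw)$ with $r\in F_*K$ have no common
nonzero zero. They form a $K$-vector space, so their restrictions exhaust the
dual of $W$. Choose $r_j\in F_*K$ with $\psi(r_jw_i)=\delta_{ij}$. Then
$v\mapsto\sum_j\psi(r_jv)\otimes w_j$ is a $C$-linear left inverse of
$C\otimes_KW\to F_*C$. Taking the union over all $W$ shows that $\rho_{C/K}$ is
pure.
\end{proof}

\begin{theorem}\label{thm:nagata}
The formal fibers of a Frobenius split noetherian local ring $R$ are
geometrically $F$-pure. In particular, $R$ is a Nagata ring.
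\end{theorem}

\begin{proof}
A splitting is surjective, so Lemma \ref{lem:quotient} applies to every prime
$P$. Now apply Lemma \ref{lem:generic} to $R/P$. The last assertion follows from
Lemma \ref{lem:geom}(1) and Proposition \ref{prop:standard}(1).
\end{proof}

\begin{corollary}\label{cor:low-dim}
A noetherian local ring $R$ is excellent in each of the following cases:
\begin{enumerate}
\item $R$ is a domain, $R^+$ is solid and $\dim R\leq1$.
\item $R$ is Frobenius split and $\dim R\leq1$.
\item $R$ is Frobenius split and regular, and $\dim R\leq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In all three cases $R$ is universally catenary. Its formal fibers are
geometrically $F$-pure by Theorem \ref{thm:nagata} in cases (2) and (3). In case
(1), a nonzero form on $R^+$ can be multiplied by an element of $R^+$ so that it
does not vanish at $1$. Hence $R^{1/p}$ is solid, and Lemma \ref{lem:generic}
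handles the only nontrivial formal fiber.

All these fibers have dimension $0$, except possibly the generic formal fiber in
case (3). That one is a localization of the regular ring $\widehat R$ and has
dimension at most $1$. We conclude by Lemma \ref{lem:geom}(2) and Proposition
\ref{prop:standard}(2).
\end{proof}

The one-dimensional cases are close to the results of \cite{DMS20} on Dedekind
domains; we include them to show that our examples have least dimension.

\subsection{Regular local rings}
For a regular ring, purity of the relative Frobenius passes from the formal
fibers to the completion map. The argument is a variant of the proof of Fedder's
criterion \cite{Fed83}.

\begin{proposition}\label{prop:fibers-to-pure}
Let $R$ be a regular local ring whose formal fibers are geometrically $F$-pure.
Then $\rho_{\widehat R/R}$ is pure.
\end{proposition}

\begin{proof}
The source and target of $\rho_{\widehat R/R}$ are flat over $\widehat R$. Fix a
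prime $Q$ of $\widehat R$, and consider the flat local map of regular local rings
\[
(A,\fp,\kappa)\coloneqq R_{Q\cap R}\longrightarrow
(B,\fq,\ell)\coloneqq\widehat R_Q.
\]
By Lemma \ref{lem:fiberwise}, it suffices to prove that
\[
\rho_{B/A}\otimes_B\ell\colon\quad
E\coloneqq\ell\otimes_\kappa F_*(A/\fp^{[p]})\longrightarrow F_*(B/\fq^{[p]})
\]
is injective. Let $x_1,\dots,x_h$ be a regular system of parameters of $A$, and
put $\xi=(x_1\cdots x_h)^{p-1}$. The module $E$ is free over the artinian ring
$F_*(A/\fp^{[p]})$, whose socle is generated by $F_*\xi$. If the kernel is
nonzero, then it contains a nonzero element of $(F_*\xi)E$. This means that there
is $w\in B\otimes_AF_*A$, with nonzero image in $\ell\otimes_\kappa F_*\kappa$,
such that
\begin{equation}\label{eq:kernel}
\xi v\in\fq^{[p]},\quad\text{where }F_*v=\rho_{B/A}(w).
\end{equation}

The ring $C=B/\fp B$ is a localization of a formal fiber, so $\rho_{C/\kappa}$ is
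pure. The image of $w$ in the free $C$-module $C\otimes_\kappa F_*\kappa$ has a
unit coordinate, and hence generates a free direct summand. It follows that the
map $C\to F_*C$ sending $1$ to $F_*v$ is pure.

By flatness, the $x_i$ extend to a system of parameters
$x_1,\dots,x_h,z_1,\dots,z_t$ of $B$. Let $I$ be the ideal that it generates, and
choose $b\in B\setminus I$ with $\fq b\subseteq I$. By the purity just proved,
\[
vb^p\notin(x_1,\dots,x_h,z_1^p,\dots,z_t^p)=(I^{[p]}:\xi),
\]
where the equality holds because the parameters form a regular sequence. But
\eqref{eq:kernel} gives $\xi vb^p\in(\fq b)^{[p]}\subseteq I^{[p]}$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:regular}
Let $(R,\fm)$ be a regular local ring, and consider the following conditions:
\begin{enumerate}
\item $R\to R^+$ splits.
\item $R$ is Frobenius split.
\item The formal fibers of $R$ are geometrically $F$-pure.
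\item $\rho_{\widehat R/R}$ is pure.
\item $F_*R$ is Mittag-Leffler.
\item $F_*R$ is free.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$. If $R$ is
countable, all six conditions are equivalent.
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$, restrict a splitting to $R^{1/p}$. The next two
implications are Theorem \ref{thm:nagata} and Proposition
\ref{prop:fibers-to-pure}. If (4) holds, then $\widehat R\otimes_RF_*R$ is
Mittag-Leffler by Lemma \ref{lem:complete-ML} and Proposition \ref{prop:ML}(2),
and (5) follows from Proposition \ref{prop:ML}(3); compare \cite{DET23}.

Now let $R$ be countable. If (5) holds, then $F_*R$ is projective by Proposition
\ref{prop:ML}(4), hence free because $R$ is local. Finally, assume (6). Then
$R^{1/q}$ is free for every $q$. If $d\notin\fm^{[q]}$, then
$d^{1/q}\notin\fm R^{1/q}$, so some $R$-linear map $R^{1/q}\to R$ sends $d^{1/q}$
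to $1$. Taking $d=1$ shows that $R$ is Frobenius split. Since
$\bigcap_q\fm^{[q]}=0$, it also follows that the only nonzero uniformly
$F$-compatible ideal is $R$. Theorem \ref{thm:solid} with $c=1$ gives (1).
\end{proof}

\begin{remark}
If $R$ is excellent, then $\rho_{\widehat R/R}$ is faithfully flat by the theorem
of Radu and Andr\'e \cite{Rad92,And93}. Thus every countable excellent regular
local ring is a direct summand of its absolute integral closure. On the other
hand, the excellent discrete valuation rings of \cite{DM23} satisfy (3), (4) and
(5), but not (2).
\end{remark}

\subsection{Non-excellent examples}
Fix a countable perfect field $k_0$, and let $O$ be the localization of
$k_0[U_1,\dots,U_n]$ at the origin. Fix polynomials
$g_1,\dots,g_m\in k_0[U]$ that vanish at the origin and form a regular sequence
in $O$, and assume that $O/(g_1,\dots,g_m)$ is $F$-pure. By Fedder's criterion
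\cite{Fed83}, this last assumption says that
\begin{equation}\label{eq:fedder}
(g_1\cdots g_m)^{p-1}\notin(U_1^p,\dots,U_n^p).
\end{equation}
Let $k=k_0(a_{ij}:1\leq i\leq n,\ j\geq1)$ be purely transcendental over $k_0$.
In $T=k[[x,y_1,\dots,y_n]]$ define
\[
\sigma_i=\sum_{j\geq1}a_{ij}x^j,\qquad s_i=y_i-\sigma_i,\qquad
f_l=g_l(s_1,\dots,s_n).
\]
We abbreviate tuples by single letters. The ring to be studied is
\[
R\coloneqq k(x,y,f)\cap T,
\]
the intersection being taken in $\Frac(T)$. It is countable. The next lemma is an
instance of the method of \cite{HRW21}, and we give a direct proof.

\begin{lemma}\label{lem:noetherian}
Let $R_0=k[x,y]_{(x,y)}$ and $B=k[x,y,f]$.
\begin{enumerate}
\item The series $\sigma_1,\dots,\sigma_n$ are algebraically independent over
$k(x)$.
\item $B$ is a polynomial ring over $k$ in $x,y,f$, and $R[1/x]$ is a
localization of $B$.
\item $R/x^NR=R_0/x^NR_0$ for all $N\geq1$.
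\item $R$ is a regular local ring of dimension $n+1$ with completion $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $H(\sigma)=0$ for a polynomial $H$ over $k[x]$. Its coefficients lie
in $k_N[x]$ for some $N$, where $k_N=k_0(a_{ij}:j\leq N)$. The relation is then
an identity in $k_N[a_{ij}:j>N][[x]]$, in which the $a_{ij}$ with $j>N$ can be
specialized to arbitrary elements of $k_N$. So $H$ vanishes on a product of $n$
infinite subsets of $k_N[[x]]$, and $H=0$.

We prove the remaining parts together. Let $T'=k[y]_{(y)}[[x]]\subseteq T$. This
is the $x$-adic completion both of $R_0$ and of $k[[x]][y]_{(x,y)}$, and
$T'\to T$ is faithfully flat. By (1), $k[x,y,s]=k[x,\sigma,y]$ is a polynomial
ring, and both maps in
\[
k[x,\sigma,y]\to k((x))[y]\to T'[1/x]
\]
are flat. The substitution $U\mapsto s$ defines a local map $O\to T'$, so
$k[x,y]\otimes_{k_0}O\to T'[1/x]$ is flat as well. Since $g$ is a regular
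sequence, the map $k_0[G_1,\dots,G_m]\to O$ with $G_l\mapsto g_l$ is flat. Hence
the map $k[x,y,G]\to T'[1/x]$ with $G_l\mapsto f_l$ is flat, and in particular
injective. So $B$ is a polynomial ring and $B\to T'[1/x]$ is flat.

Let $V$ be the localization of $B[1/x]\cap T'$ at the contraction of the maximal
ideal of $T'$. Then $R_0\subseteq V\subseteq T'$, the ring $V[1/x]$ is a
localization of $B$, and $x^NT'\cap V=x^NV$. Therefore
\begin{equation}\label{eq:mod-x}
R_0/x^NR_0=V/x^NV=T'/x^NT'\quad\text{for all }N.
\end{equation}
We claim that $V\to T'$ is flat. As $x$ is a nonzerodivisor on both rings,
\eqref{eq:mod-x} shows that $\Tor_i^V(M,T')=0$ for $i>0$ whenever $xM=0$, and
hence whenever $M$ is $x$-power torsion. The same vanishing holds for
$V[1/x]$-modules, because $V[1/x]\to T'[1/x]$ is flat. It follows for every $M$,
since the kernel and cokernel of $M\to M[1/x]$ are $x$-power torsion.

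Thus the local map $V\to T$ is faithfully flat. Consequently $V$ is noetherian
and $V=\Frac(V)\cap T=R$. By \eqref{eq:mod-x}, the maximal ideal of $R$ is
$(x,y)R$ and the completion of $R$ is $T$.
\end{proof}

By a \emph{reduced monomial} in a set of elements we mean a monomial in finitely
many of them with all exponents less than $p$.

\begin{lemma}\label{lem:derivations}
Let $Q$ be a prime of a ring $D$. Let $u_1,\dots,u_r\in D$, and suppose that
there are derivations $\partial_1,\dots,\partial_r$ of $D$ for which the matrix
$(\partial_iu_j)$ is invertible. If $\sum_\alpha c_\alpha^pu^\alpha\in Q^{[p]}$,
where $u^\alpha$ runs through the reduced monomials in the $u_j$, then
$c_\alpha\in Q$ for every $\alpha$.
\end{lemma}

\begin{proof}
Taking linear combinations, we may assume $\partial_iu_j=\delta_{ij}$. Discard
the terms with $c_\alpha\in Q$. If any term remains, choose one with $|\alpha|$
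maximal and apply $\partial_1^{\alpha_1}\cdots\partial_r^{\alpha_r}$ to the sum.
Derivations kill $p$-th powers and preserve $Q^{[p]}$, so we get
$\alpha_1!\cdots\alpha_r!\,c_\alpha^p\in Q^{[p]}$. Hence $c_\alpha\in Q$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:realization}
The regular local ring $R$ has the following properties:
\begin{enumerate}
\item $F_*R$ is free and $R\to R^+$ splits.
\item Some local ring of a formal fiber of $R$ has completion
$k((x))[[U_1,\dots,U_n]]/(g_1,\dots,g_m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem \ref{thm:regular} and Lemma \ref{lem:fiberwise}, it suffices to
show for every prime $Q$ of $T$ that
\begin{equation}\label{eq:mod-Q}
(T/Q)\otimes_RF_*R\longrightarrow F_*(T/Q^{[p]})
\end{equation}
is injective. We let the derivations $\partial/\partial a_{ij}$ of $k$ act on $T$
coefficientwise.

Suppose first that $x\in Q$. By Lemma \ref{lem:noetherian}(3) we have
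$F_*R/xF_*R=F_*R_0/xF_*R_0$. This module is free over $R/xR$ on the reduced
monomials $\mu$ in $a,x,y$. So we must show that a finite sum
$\sum_\mu c_\mu^p\mu$ lies in $Q^{[p]}$ only if all $c_\mu$ lie in $Q$. This
follows from Lemma \ref{lem:derivations}, using the derivations
$\partial/\partial a_{ij}$, $\partial/\partial x$ and $\partial/\partial y_i$.

Now suppose that $x\notin Q$. The source of \eqref{eq:mod-Q} is torsion-free over
$T/Q$, so we may invert $x$. Put $D=T[1/x]$ and write $Q$ also for $QD$. By Lemma
\ref{lem:noetherian}(2), $F_*(R[1/x])$ is free over $R[1/x]$ on the products
$\mu f^\alpha$, with $\mu$ as before and $f^\alpha$ a reduced monomial. Consider
a finite relation
\begin{equation}\label{eq:relation}
\sum_{\mu,\alpha}c_{\mu\alpha}^p\,\mu f^\alpha\in Q^{[p]},\qquad
c_{\mu\alpha}\in D.
\end{equation}
We must show that all $c_{\mu\alpha}$ lie in $Q$.

Write $g^\alpha=\sum_\beta h_{\alpha\beta}^pU^\beta$, where $U^\beta$ runs
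through the reduced monomials and $h_{\alpha\beta}\in k_0[U]$. The ring map
\[
k_0[G]/(G_1^p,\dots,G_m^p)\to k_0[U]/(U_1^p,\dots,U_n^p),\qquad G_l\mapsto g_l,
\]
is nonzero on the socle by \eqref{eq:fedder}, and is therefore injective. So the
rows of the matrix $(h_{\alpha\beta}(0))$ are linearly independent. It follows
that the matrix $(h_{\alpha\beta}(s))$ has a right inverse over $T$. Relation
\eqref{eq:relation} reads
\[
\sum_{\mu,\beta}\Big(\sum_\alpha c_{\mu\alpha}h_{\alpha\beta}(s)\Big)^p
\mu s^\beta\in Q^{[p]}.
\]
Choose $N$ so that only $a_{ij}$ with $j\leq N$ occur in the monomials $\mu$ of
this sum. Consider the following elements of $D$ and derivations of $D$:
\[
a_{ij}\ (j\leq N),\quad x,\quad y_i,\quad s_i\qquad\text{and}\qquad
\frac{\partial}{\partial a_{ij}}\ (j\leq N),\quad
\frac{\partial}{\partial x},\quad\frac{\partial}{\partial y_i},\quad
\frac{\partial}{\partial a_{i,N+1}}.
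\]
The resulting Jacobian matrix is triangular, with diagonal entries $1$ and
$-x^{N+1}$. It is invertible over $D$. By Lemma \ref{lem:derivations}, we have
$\sum_\alpha c_{\mu\alpha}h_{\alpha\beta}(s)\in Q$ for all $\mu$ and $\beta$.
Multiplying by the right inverse gives $c_{\mu\alpha}\in Q$.

(2) We have $T=k[[x,s]]$. Let $Q=(s_1,\dots,s_n)T$ and $P=Q\cap R$. The map
$B\to T/Q=k[[x]]$ sends $f_l$ to $0$ and $y_i$ to $\sigma_i$, so its kernel is
$(f)B$ by Lemma \ref{lem:noetherian}(1). Since $x\notin P$, Lemma
\ref{lem:noetherian}(2) gives $R_P=B_{(f)}$. Thus the local ring at $Q$ of the
formal fiber over $P$ is $T_Q/(f)T_Q$. Its completion is
$k((x))[[s]]/(g_1(s),\dots,g_m(s))$.
\end{proof}

We can now prove the first two parts of Theorem \ref{thm:intro-main}.

\begin{theorem}\label{thm:examples}
Take $k_0=\mathbf F_p$, $n\geq2$, $m=1$ and $g_1=U_1U_2$, so that $f=s_1s_2$.
\begin{enumerate}
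\item $R$ is a regular local ring of dimension $n+1$ such that $R\to R^+$ splits
and $F_*R$ is free. It is Nagata but not excellent.
\item If $n=2$, then $A=R/fR$ is a Frobenius split normal local domain of
dimension $2$, and $A^+$ is solid. The ring $A$ is analytically reducible and is
not excellent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Condition \eqref{eq:fedder} holds, so Proposition \ref{prop:realization}
applies. It gives the splitting and the freeness, and shows that some formal
fiber of $R$ is not regular. The Nagata property follows from Theorem
\ref{thm:nagata}.

(2) The completion of $A$ is $k[[x,s_1,s_2]]/(s_1s_2)$. So $A$ has dimension $2$,
it is analytically reducible, and $x$ is a nonzerodivisor on it. By Lemma
\ref{lem:noetherian}(2), $A[1/x]$ is a localization of $B/fB=k[x,y_1,y_2]$. Hence
$A$ is a domain and $A[1/x]$ is regular. The ring
$A/xA=k[y_1,y_2]_{(y)}/(y_1y_2)$ is reduced, so $A$ is also regular at the height
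one primes that contain $x$. Being a hypersurface, $A$ is normal by Serre's
criterion. It is not excellent because its completion is not normal.

Let $\fm$ be the maximal ideal of $R$. Since $f^{p-1}\notin\fm^{[p]}$ and $F_*R$
is free, there is $\varphi\in\Hom_R(F_*R,R)$ with $\varphi(F_*f^{p-1})=1$. The
map $F_*v\mapsto\varphi(F_*(f^{p-1}v))$ is a Frobenius splitting of $R$ that sends
$F_*(fR)$ into $fR$. Thus $A$ is Frobenius split. As $A$ is countable, $A^+$ is
solid by Theorem \ref{thm:solid}.
\end{proof}

\end{document}
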